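\documentclass[11pt]{article}
\usepackage[left=1.4in,right=1.4in,top=1in,bottom=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title{\textsf{Nestomultiplihedra and composition polynomials: \\ short proofs.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nestomultiplihedron of a building set $\B$ is a Minkowski sum of simplices
which generalizes Stasheff's multiplihedron. Ardila and Doker proved that its
face poset is opposite to the poset of painted $\B$-forests. We give a short,
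self-contained proof. It treats a linear functional as a height function on a
forest, so that each operation on painted forests records a single tie.

We also deduce their positivity theorem for reduced composition polynomials from
one change of variables, and we show that the coefficients are log-concave.
\end{abstract}

\section{\textsf{Introduction.}}

Multiplihedra are the polytopes whose faces are indexed by painted trees. They
arose as cell complexes in Stasheff's work in homotopy theory \cite{S}, were
realized as polytopes by Forcey \cite{F}, and were extended to graphs by Devadoss
and Forcey \cite{DF}. Ardila and Doker \cite{AD} extended them to all building
sets, by lifting the nestohedra of Feichtner--Sturmfels \cite{FS} and Postnikov
\cite{Po}. The main theorem of \cite{AD} describes the face poset of the resulting
\emph{nestomultiplihedron}.

In Part 1 we give a simpler proof of that theorem. The proof in \cite{AD} labels
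faces through ordered set partitions and shows that the labeling is a bijection.
It then compares cover relations by merging blocks of a suitably chosen
partition, leaving the converse of this last step to the reader. We use neither
ordered partitions nor cover relations of faces. A vector $x\in\R^n$ determines
a face $\J_x$ and a painted forest $T(x)$, and we show that
\begin{equation}\label{eq:chain}
\J_x\subseteq \J_y
\quad\Longleftrightarrow\quad y \text{ is a height function on } T(x)
\quad\Longleftrightarrow\quad T(y)\le T(x).
\end{equation}
This gives the bijection and both directions of the order at once. We assume
nothing about nestohedra, generalized permutahedra, or normal fans.

Several ingredients are not new. Reading a nested set from a linear functional
goes back to \cite{FS,Po}, and painting it by comparison with the last coordinate
is from \cite{AD}. Our Lemmas \ref{lem:forest} and \ref{lem:faces} are streamlined
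forms of arguments in those papers. Lemma \ref{lem:ties}, which replaces the
analysis of covers, is modeled on the way faces of order polytopes and braid
cones come from contractions of posets \cite{St,PRW}. In related work, Chapoton
and Pilaud \cite{CP} use preposets to describe another realization of the
multiplihedron and its generalizations, and Kerr and Palcic \cite{KP} obtain
painted trees from signs on tropical complexes. The recent poset multiplihedra of
\cite{FGT} take the theorem of \cite{DF} as input.

Part 2 is independent of Part 1, and concerns the composition polynomials of
\cite{AD}. A substitution in their defining integral replaces the recursions and
Vandermonde determinants used there. We also answer the question from \cite{AD}
of whether the coefficients are unimodal and log-concave.

\bigskip\bigskip
\noindent{\Large\textsf{PART 1. NESTOMULTIPLIHEDRA.}}
\bigskip

Section \ref{sec:forests} contains the definitions and the statement of the main
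theorem. Section \ref{sec:heights} contains its proof.

\section{\textsf{Nestomultiplihedra and painted $\B$-forests.}}\label{sec:forests}

\begin{deff}\cite{FS,Po}
A family $\B$ of nonempty subsets of $[n]=\{1,\dots,n\}$ is a \emph{building set}
if \\
(B1) the union of two intersecting members of $\B$ is in $\B$, and \\
(B2) all singletons are in $\B$. \\
A subfamily $\N\subseteq\B$ is a \emph{nested set} if \\
(N1) any two members of $\N$ are comparable or disjoint, \\
(N2) no union of two or more pairwise incomparable members of $\N$ is in $\B$,
and \\
(N3) $\N$ contains the maximal members of $\B$.
\end{deff}

Under inclusion, a nested set is a forest with its roots on top, and we call its
members \emph{nodes}. The \emph{label} $\widehat N$ of a node $N$ consists of the
elements whose smallest containing node is $N$. The labels partition $[n]$, and
they are nonempty by (N2). This labeled forest is called a \emph{$\B$-forest}.
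\emph{Contracting} an edge merges its two labels; in the nested set, it deletes
the lower node.

\begin{deff}\cite{AD}
A \emph{painted $\B$-forest} is a $\B$-forest with nodes colored white $<$ grey
$<$ black, so that colors weakly increase upwards and no edge has two grey ends.
We write $T'\le T$ if $T'$ is obtained from $T$ by a sequence of the following
\emph{moves}. \\
(M1) Contract an edge whose ends have the same color, keeping that color. \\
(M2) Turn a maximal white node or a minimal black node grey, and contract the
edges that now have two grey ends.
\end{deff}

A move produces a painted $\B$-forest with one fewer non-grey node, so $\le$ is a
partial order. The moves are the six operations of \cite[Section 4]{AD},
regrouped as follows.

\begin{center}
\begin{tabular}{|l|l|}
\hline
move & operation in \cite{AD} \\ \hline\hline
(M1), black edge & contract a BB edge \\ \hline
(M1), white edge & contract a WW edge \\ \hline
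(M2), white node with a grey parent & contract a GW edge \\ \hline
(M2), white node without a grey parent & convert white to grey \\ \hline
(M2), black node with a grey child & contract a BG bunch \\ \hline
(M2), black node without a grey child & convert black to grey \\ \hline
\end{tabular}
\end{center}

\noindent
Two conventions implicit in \cite{AD} are explicit here. A bunch is contracted
only if the result is a painted forest, that is, only at a minimal black node.
Also, a white root may be turned grey; this is needed already for $n=1$.

For $I\subseteq[n+1]$ let $\Delta_I=\conv\{e_i : i\in I\}\subseteq\R^{n+1}$.

\begin{theorem}[Ardila--Doker]\label{th:main}
Let $\B$ be a building set on $[n]$, and let $\lambda_B,\mu_B>0$ for $B\in\B$. The
poset of nonempty faces of
\[
\J=\sum_{B\in\B}\lambda_B\,\Delta_B+\sum_{B\in\B}\mu_B\,\Delta_{B\cup\{n+1\}}
\]
is isomorphic to the opposite of the poset of painted $\B$-forests.
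\end{theorem}

The \emph{nestomultiplihedron} is the case $\lambda_B=\mu_B=1$. The $q$-lifting of
the nestohedron $\sum_B\Delta_B$ is the case $\lambda_B=q$, $\mu_B=1-q$, where
$0<q<1$.

\section{\textsf{Height functions and faces.}}\label{sec:heights}

The coordinate sum is constant on $\J$, so we only need linear functionals whose
last coefficient is $0$. For $x\in\R^n$, set $x_{n+1}=0$ and let $\J_x$ be the
face of $\J$ maximizing $x$. For $I\subseteq[n+1]$, let $I_x$ be the set of
$i\in I$ at which $x$ attains its maximum over $I$.

\begin{deff}
A vector $x\in\R^n$ is a \emph{height function} on a painted $\B$-forest $T$ if
it takes a constant value $x(N)$ on each label $\widehat N$, and
\begin{itemize}
\item $x(M)\le x(N)$ whenever $M$ is a child of $N$;
\item $x(N)\le0$ for white $N$, \ $x(N)=0$ for grey $N$, \ and $x(N)\ge0$ for
black $N$.
\end{itemize}
It is \emph{strict} if all these inequalities are strict.
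\end{deff}

Every $T$ has a strict height function: let $x(N)$ be $|N|-n-1$, $0$, or $|N|$
when $N$ is white, grey, or black. In the other direction, given $x\in\R^n$ and
$i\in[n]$, define
\[
N_i=\bigcup\,\{B\in\B \,:\, i\in B_x\}.
\]
By (B1) and (B2), this is the largest $B\in\B$ with $i\in B_x$.

\begin{lemma}\label{lem:forest}
Each $x\in\R^n$ is a strict height function on exactly one painted $\B$-forest
$T(x)$. Its nodes are the sets $N_i$.
\end{lemma}

\begin{proof}
\emph{Existence.} If $N_i$ meets $N_j$ and $x_i\le x_j$, then $N_i\cup N_j$ is a
member of $\B$ on which $x$ is maximal at $j$. Therefore
\begin{equation}\label{eq:nest}
N_i\cap N_j\ne\emptyset \ \text{ and } \ x_i\le x_j
\quad\Longrightarrow\quad N_i\subseteq N_j,
\end{equation}
which gives (N1). If a union of sets $N_j$ is in $\B$, then it equals the one with
the largest $x_j$, which gives (N2). Every $B\in\B$ lies in some $N_j$, which
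gives (N3).

By \eqref{eq:nest}, $N_i$ is the smallest node containing $i$. So $x$ is constant
on each label, with $x(N_i)=\max_{N_i}x=x_i$. Again by \eqref{eq:nest},
$N_i\subsetneq N_j$ forces $x_i<x_j$. Now color each node by the sign of its
height.

\emph{Uniqueness.} Let $x$ be a strict height function on $T$. The colors are
forced by the signs, so it suffices to show that $i\in\widehat N$ implies $N=N_i$.
Since heights increase upwards, $i\in N_x$, and hence $N\subseteq N_i$. Among the
nodes of $T$ that meet $N_i$ and have height at most $x_i$, consider the maximal
ones. They cover $N_i$, so their union is in $\B$ by (B1), and there is only one
of them by (N2). By strictness, $N$ is one of them. Thus $N_i\subseteq N$.
\end{proof}

\begin{lemma}\label{lem:faces}
We have $\J_x\subseteq\J_y$ if and only if $y$ is a height function on $T(x)$.
\end{lemma}

\begin{proof}
A sum of points, one from each Minkowski summand, maximizes a functional exactly
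when each term does. Hence $\J_x\subseteq\J_y$ if and only if $I_x\subseteq I_y$
for $I=B$ and $I=B\cup\{n+1\}$, for all $B\in\B$. For a given $B$, these two
inclusions amount to the condition
\[
(C_B)\qquad
\begin{array}{l}
B_x\subseteq B_y, \text{ and } \max_B y \text{ is } \le0,\ =0, \text{ or } \ge0 \\
\text{according as } \max_B x \text{ is } <0,\ =0, \text{ or } >0.
\end{array}
\]
For a node $N$ of $T(x)$ we have $N_x=\widehat N$. So $(C_N)$ says that $y$
attains its maximum over $N$ on all of $\widehat N$, and that this maximum obeys
the sign condition for the color of $N$. These conditions hold for all nodes
exactly when $y$ is a height function on $T(x)$.

They also imply $(C_B)$ for every $B\in\B$. Indeed, if $i\in B_x$ then
$i\in B\subseteq N_i$. By $(C_{N_i})$, the number $y_i$ has the required sign and
is the maximum of $y$ over $N_i$, hence over $B$.
\end{proof}

\begin{lemma}\label{lem:ties}
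A vector $y$ is a height function on $T$ if and only if $T(y)\le T$.
\end{lemma}

\begin{proof}
A move only contracts edges and turns nodes grey. Since equal heights are allowed
across any edge, and height $0$ is allowed for any color, a height function
remains one when a move is undone. So $T(y)\le T$ implies that $y$ is a height
function on $T$.

Conversely, let $y$ be a height function on $T$, and look for a tie.
\begin{itemize}
\item If the ends of an edge have the same color and height, apply (M1) to it.
\item If a white node has height $0$, then so does the maximal white node above
or equal to it. If a black node has height $0$, then so does any minimal black
node below or equal to it. Apply (M2) there.
\end{itemize}
In both cases $y$ is a height function on the new forest. Repeat until there are
no such ties. Now white nodes have negative height and black nodes have positive
height, so edges with ends of different colors are strict as well. Thus $y$ is
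strict, and we have reached $T(y)$ by Lemma \ref{lem:forest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemmas \ref{lem:faces} and \ref{lem:ties} give \eqref{eq:chain}. Every nonempty
face has the form $\J_x$, and every painted forest has the form $T(x)$, since it
has a strict height function. By \eqref{eq:chain}, the rule $\J_x\mapsto T(x)$ is
a well-defined bijection which reverses the order in both directions.
\end{proof}

\begin{exa}
Let $\B$ consist of the intervals of $[3]$, and let $x=(0,1,0)$. Then $T(x)$ has a
black root labeled $2$, with grey children labeled $1$ and $3$. Its height
functions are the vectors $(0,t,0)$ with $t\ge0$. The only possible tie is $t=0$,
and it contracts both edges at once. This is why BG edges are contracted in
bunches.
\end{exa}

\begin{rem}
The forest $T(x)$ is entirely black exactly when $x_1,\dots,x_n>0$. The
corresponding faces $\J_x$ are the faces of $\sum_B(\lambda_B+\mu_B)\Delta_B$.
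So we also recover the face poset of the nestohedron \cite{FS,Po}.
\end{rem}

\bigskip\bigskip
\noindent{\Large\textsf{PART 2. COMPOSITION POLYNOMIALS.}}
\bigskip

We state the results in Section \ref{sec:comp} and prove them in Section
\ref{sec:formulas}.

\section{\textsf{Composition polynomials.}}\label{sec:comp}

Let $c=(c_1,\dots,c_k)$ be a tuple of positive integers with sum $n$. Write
$\beta_i=c_1+\cdots+c_i$, with $\beta_0=0$. The \emph{composition polynomial} and
the \emph{reduced composition polynomial} of $c$ are
\[
g_c(q)=\int_q^1\int_q^{t_k}\!\!\cdots\int_q^{t_2}
t_1^{c_1-1}\cdots t_k^{c_k-1}\,dt_1\cdots dt_k,
\qquad f_c(q)=\frac{g_c(q)}{(1-q)^k}.
\]
The first two theorems below are from \cite[Section 6]{AD}. The third was left
open there.

\begin{theorem}[Ardila--Doker]\label{th:pos}
The function $f_c(q)$ is a polynomial of degree $n-k$ whose coefficients
$f_0,\dots,f_{n-k}$ are positive, and $f_c(1)=1/k!$.
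\end{theorem}

\begin{theorem}[Ardila--Doker]\label{th:formula}
We have
\[
g_c(q)=\sum_{i=0}^k\frac{q^{\beta_i}}{\prod_{j\ne i}(\beta_j-\beta_i)}.
\]
If $h(x)$ is the polynomial of degree at most $k$ with $h(\beta_i)=q^{\beta_i}$
for $0\le i\le k$, then its coefficient of $x^k$ is $(-1)^kg_c(q)$.
\end{theorem}

\begin{theorem}\label{th:lc}
The sequence $f_0,\dots,f_{n-k}$ is log-concave, and hence unimodal.
\end{theorem}

The tools are classical. The linear equations in the proof of Theorem
\ref{th:formula} are those of Herzog and K\"uhl \cite{HK}. The proof of Theorem
\ref{th:lc} uses Segner's lemma, which underlies Descartes' rule of signs. Up to
normalization the $f_i$ are the values of a discrete B-spline
\cite[Section 8.5]{Sch}, and counting sign changes is standard for splines. We
have not found Theorem \ref{th:lc} in the literature, but it may be known in that
language.

\section{\textsf{Integral and explicit formulas.}}\label{sec:formulas}

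\begin{proof}[Proof of Theorem \ref{th:pos}]
The substitution $t_j=s_j+(1-s_j)q$ has Jacobian $(1-q)^k$, and gives
\begin{equation}\label{eq:int}
f_c(q)=\int_{0\le s_1\le\cdots\le s_k\le1}\ \prod_{j=1}^k
\bigl(s_j+(1-s_j)q\bigr)^{c_j-1}\,ds.
\end{equation}
In the interior of this simplex, the integrand is a polynomial in $q$ of degree
$n-k$ with all coefficients positive. At $q=1$ it equals $1$, and the simplex has
volume $1/k!$.
\end{proof}

\begin{rem}
Choose $u\in[0,1]^n$ uniformly, cut it into blocks of lengths $c_1,\dots,c_k$, and
let $s_j$ be the last entry of block $j$. Given $s_j$, each other entry of the
block exceeds it with probability $1-s_j$. So \eqref{eq:int} shows that $n!\,f_i$
is an integer. It counts the permutations of $[n]$ in which the last entries of
the blocks increase, and exactly $i$ entries exceed the last entry of their block.
\end{rem}

\begin{proof}[Proof of Theorem \ref{th:formula}]
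Set $t_{k+1}=1$. By induction on $j$, integrating out $t_1,\dots,t_j$ in $g_c$
produces a linear combination of the monomials
$q^{\beta_i}t_{j+1}^{\beta_j-\beta_i}$ with $0\le i\le j$. Hence
$g_c(q)=\sum_{i=0}^k a_iq^{\beta_i}$ for some constants $a_i$. By Theorem
\ref{th:pos}, the derivative
\[
g_c^{(m)}(1)=\sum_i a_i\,\beta_i(\beta_i-1)\cdots(\beta_i-m+1)
\]
is $0$ for $m<k$ and $(-1)^k$ for $m=k$. By linearity, every polynomial $p$ of
degree at most $k$ satisfies
\[
\sum_i a_i\,p(\beta_i)=(-1)^k\,[x^k]\,p(x).
\]
Take $p(x)=\prod_{j\ne i}(\beta_j-x)$ for the first claim, and $p=h$ for the
second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lc}]
For a nonzero real polynomial $p$, let $V(p)$ be the number of sign changes in its
coefficients, ignoring zeros. Segner's lemma says that $V((1-q)p)\ge V(p)+1$. To
see this, split the nonzero coefficients of $p$ into maximal runs of equal sign.
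Multiplying by $1-q$ preserves the sign of the first coefficient of each run, and
creates a new leading coefficient whose sign is opposite to the last run.

Let $r>0$. Since $a_i$ has sign $(-1)^i$, all terms of
\[
(1-rq)\,g_c(q)=\sum_{i=0}^k\bigl(a_iq^{\beta_i}-ra_iq^{\beta_i+1}\bigr)
\]
with exponent in $(\beta_{i-1},\beta_i]$ have sign $(-1)^i$, for $1\le i\le k$.
The only other exponents are $0$ and $n+1$, so $V((1-rq)g_c)\le k+1$. Applying
Segner's lemma $k$ times gives $V((1-rq)f_c)\le1$.

If $f_j^2<f_{j-1}f_{j+1}$ for some $0<j<n-k$, choose $r$ with
$f_j/f_{j-1}<r<f_{j+1}/f_j$. Then the coefficients of $q^0,q^j,q^{j+1}$ in
$(1-rq)f_c$ have signs $+,-,+$, a contradiction.
\end{proof}

\section{\textsf{Questions and further directions.}}

\begin{itemize}
\item Do height functions give a direct proof that the colored pipings of
\cite{FGT} are the faces of a polytope?
\item The numbers $n!\,f_i$ count permutations. Is there an injection that proves
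Theorem \ref{th:lc}?
\end{itemize}

\end{document}
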